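\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\cO}{\mathcal{O}}

\begin{document}

\title[Frozen heads and stability of solitary waves]{Solitary waves with intensity-dependent dispersion: frozen heads and a sharp stability criterion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The equation $i\psi_t+(1-|\psi|^2)\psi_{xx}=0$ has singular solitary waves whose head, the set where $|\psi|>1$, can have any length. They were known to be energetically stable under perturbations that keep this length. We remove the restriction. First, we prove a global quadratic stability inequality for complex functions in which only the measure of the head is prescribed. Next, we show that the edge of a head cannot travel along a regular curve in any weak solution of bounded mass and energy, and we construct global dissipative solutions with a frozen head for all data in the energy space. In this class, a solitary wave with finitely many heads is orbitally stable under all small perturbations if and only if it does not change sign.
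\end{abstract}

\maketitle

\section{Introduction}

In most nonlinear Schr\"odinger (NLS) models, dispersion is a property of the medium alone. In some optical media it depends on the intensity of the wave and can even reverse its sign. A basic model of this effect, proposed in \cite{OL}, is
\begin{equation}\label{nls}
i\psi_t+(1-|\psi|^2)\psi_{xx}=0,\qquad x\in\R .
\end{equation}
We write
\[
\rho_\psi=1-|\psi|^2,\qquad n_\psi=-\log|\rho_\psi|,\qquad j_\psi=\operatorname{Im}(\bar\psi\psi_x).
\]
Formally $\partial_tn_\psi+2\partial_xj_\psi=0$, and the mass and energy
\[
Q(\psi)=\int n_\psi\,dx,\qquad E(\psi)=\int|\psi_x|^2dx
\]
are conserved. The energy space is $X=\{\psi\in H^1(\R;\mathbb C): n_\psi\in L^1\}$. We call $\Omega(\psi)=\{|\psi|>1\}$ the \emph{head} of $\psi$.

Real profiles of standing waves $e^{i\omega t}u(x)$ satisfy
\begin{equation}\label{ode}
(1-u^2)u''=\omega u .
\end{equation}
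Ross, Kevrekidis and Pelinovsky \cite{RKP} found a family of positive solitary waves with a bell-shaped head and with infinite slope where $u=1$. Pelinovsky, Ross and Kevrekidis \cite{PRK} characterized them as minimizers of $Q$ at fixed $E$ among real functions whose head is a prescribed interval. They deduced Lyapunov stability under perturbations that keep the length of the head. They also asked whether the singular points can move, whether sign-changing waves are stable, and whether the Cauchy problem is well posed in $X$.

Later stability results for related models concern smooth profiles \cite{KPR,NPW,PP}. Iandoli \cite{Ia} proved that (\ref{nls}) on the circle is ill posed in $H^m$, for integers $m>3$, near smooth data that cross $|\psi|=1$ transversally. He also observed that zeros of $\rho_\psi$ stay fixed for $H^m$ solutions. This does not apply near the solitary waves, which are not in $H^2$.

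Here we strengthen the variational theorem of \cite{PRK} and prove stability with no condition on the head of the perturbed data. We answer the first question for regular curves. We answer the second in a class of generalized solutions that exist globally for all data in $X$.

Section 2 states the results. Section 3 contains the variational analysis, Section 4 treats the time evolution, and Section 5 lists what remains open.

\section{Mathematical Setup and Main Results}

Let $\|\cdot\|$ be the $H^1(\R)$ norm, and put
\[
\dist(\psi,u)=\inf_{\gamma\in\R}\|\psi-e^{i\gamma}u\|,\qquad \Lambda_\omega=Q+\omega^{-1}E .
\]

\begin{definition}\label{def-wave}
A \emph{wave} of frequency $\omega>0$ is a real $u\in H^1(\R)$ such that $S=\{|u|=1\}$ is finite and nonempty, $1-u^2$ changes sign at each point of $S$, and (\ref{ode}) holds classically on $\R\setminus S$.
\end{definition}

The number, positions and signs of the heads of a wave are arbitrary (Lemma \ref{lem-waves}). From \cite{RKP} and \cite[Theorem 1, Lemmas 1 and 2]{PRK} we use only the following facts. For $\omega=1$ and each $C\in\R$ there is a positive wave $u_C$ with head $(-\ell_C,\ell_C)$. The map $C\mapsto\ell_C$ is an increasing bijection from $\R$ onto $(0,\infty)$, and $C\mapsto E(u_C)$ is continuous and increasing. Hence
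\[
u_{\omega,L}(x)=u_C(\sqrt\omega\,x),\qquad \ell_C=\sqrt\omega\,L,
\]
is a wave with head $(-L,L)$, and $E(u_{\omega,L})=\sqrt\omega\,E(u_C)$ takes each value $\mu>0$ for exactly one $\omega$.

\begin{theorem}\label{thm-var}
For all $\omega,L>0$ there is $c>0$ such that
\begin{equation}\label{main-ineq}
\Lambda_\omega(\psi)-\Lambda_\omega(u_{\omega,L})\ \ge\ c\inf_{y\in\R}\dist\big(\psi(\cdot+y),u_{\omega,L}\big)^2
\end{equation}
for every $\psi\in X$ with $|\Omega(\psi)|=2L$. In particular, for every $\mu>0$ the minimizers of $Q$ on $\{\psi\in X: E(\psi)=\mu,\ |\Omega(\psi)|=2L\}$ are exactly the functions $e^{i\gamma}u_{\omega,L}(\cdot-y)$, where $E(u_{\omega,L})=\mu$.
\end{theorem}

\begin{remark}
Theorem \ref{thm-var} contains \cite[Theorem 2]{PRK}, with the outer constraint there read as $|u|\le1$. Here $\psi$ is complex, need not be close to the wave, and may have infinitely many heads. The exponent $2$ cannot be lowered. Indeed, take $u=u_{\omega,L}$ and $\psi=e^{i\tau\chi}u$ with real $0\ne\chi\in C_c^\infty$. The left side of (\ref{main-ineq}) is a multiple of $\tau^2$. The distance is at least $c|\tau|$ for small $\tau$, because $j_\psi=\tau u^2\chi'$ while $j$ vanishes on the orbit of $u$.
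\end{remark}

To discuss dynamics, let $t\mapsto\psi(t)\in X$ be weakly continuous in $H^1$, with $\psi(0)=\psi_0$. Assume that $\int\psi\varphi\,dx$ is locally Lipschitz in $t$ for each real $\varphi\in C_c^\infty(\R)$, and set
\begin{gather*}
R_\varphi(t)=\frac{d}{dt}\int\psi\varphi\,dx+i\int(\rho_\psi\varphi)_x\psi_x\,dx,\\
D_E(t)=E(\psi_0)-E(\psi(t)),\qquad D_Q(t)=Q(\psi_0)-Q(\psi(t)).
\end{gather*}

\begin{definition}\label{def-sol}
Such a $\psi$ is a \emph{weak solution} if $R_\varphi=0$ a.e.\ for all $\varphi$. It is a \emph{dissipative solution} if it is defined for all $t\ge0$, if $D_E,D_Q\ge0$, and if for all real $\varphi,\chi\in C_c^\infty(\R)$:
\begin{itemize}
\item[(D1)] $|R_\varphi(t)|\le2\|\varphi\psi(t)\|_{L^\infty}D_E(t)$ for a.e.\ $t$;
\item[(D2)] $\big|\int\chi(n_{\psi(t)}-n_{\psi_0})\,dx-2\int_0^t\!\int\chi'j_\psi\,dx\,dt'\big|\le\|\chi\|_{L^\infty}D_Q(t)$ for all $t$;
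\item[(D3)] $\Omega(\psi(t))=\Omega(\psi_0)$ up to a null set, for all $t$.
\end{itemize}
\end{definition}

A dissipative solution that conserves energy is a weak solution. Bounding the residual by the energy defect is an idea from fluid dynamics; see \cite{BT,ELS} for quantum and capillary fluids. The next theorem justifies (D3): it is forced by the equation when the singular points follow regular curves, and it can be met for all data.

\begin{theorem}\label{thm-frozen}
{\rm(a)} Let $\psi$ be a weak solution on $[0,T]$ with $\sup_tQ(\psi(t))<\infty$. Let $s\in W^{2,1}(0,T)$ and $y_0>0$. Suppose that, for all $t$, $|\psi|=1$ at $x=s(t)$ and $|\psi|>1$ for $0<x-s(t)\le y_0$. Then $s$ is constant. The same holds if the head lies to the left of the curve.

{\rm(b)} For every $\psi_0\in X$ there is a dissipative solution with $\psi(0)=\psi_0$.
\end{theorem}

The main result is the following criterion.

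\begin{theorem}\label{thm-stab}
Let $u$ be a wave of frequency $\omega$.

{\rm(a)} If $u$ does not change sign, there are $C,\varepsilon_0>0$ such that every dissipative solution with $\|\psi_0-u\|+|Q(\psi_0)-Q(u)|\le\varepsilon\le\varepsilon_0$ satisfies
\begin{equation}\label{stab}
\dist(\psi(t),u)+|Q(\psi(t))-Q(u)|\le C\sqrt{\varepsilon\log(1/\varepsilon)}\qquad\text{for all }t .
\end{equation}
The same holds for every weak solution with $\Lambda_\omega(\psi(t))\le\Lambda_\omega(\psi_0)$ whose set $\{|\psi|=1\}$ consists of finitely many disjoint curves $x=s_k(t)$, each of class $W^{2,1}_{\rm loc}$ on the whole time interval.

{\rm(b)} If $u$ changes sign, there are $C,\nu>0$ such that every dissipative solution with
\[
\Omega(\psi_0)=\Omega(u),\qquad \beta:=\Lambda_\omega(u)-\Lambda_\omega(\psi_0)>0
\]
satisfies $\dist(\psi(t),u)>\nu$ at some time $t\le C\log(1+1/\beta)$. There are such data with $\|\psi_0-u\|+|Q(\psi_0)-Q(u)|$ arbitrarily small.
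\end{theorem}

\begin{remark}
Part (a) covers every $u_C$. The perturbation may move the singular points, change the length of the head, or create new small heads. By Theorem \ref{thm-frozen}(b), all data in Theorem \ref{thm-stab} generate dissipative solutions.
\end{remark}

The scaling $\psi(x,t)\mapsto\psi(\sqrt\omega\,x,\omega t)$ preserves Definition \ref{def-sol}. We therefore take $\omega=1$ and write $\Lambda=Q+E$. Constants $c,C>0$ may change from line to line.

\section{Proof of Theorem \ref{thm-var}}

The proof rests on an exact formula for $\Lambda(\psi)-\Lambda(u)$. It combines the classical ground state representation with a convexity remainder of the kind used in relative energy methods \cite{GLT}. For a wave $u$ we write $\rho=\rho_u$, and $d(x)$ is the distance from $x$ to $S$. The part of the integral $\Lambda$ taken over a set $I$ is denoted by $\Lambda_I$.

\begin{lemma}\label{lem-waves}
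Given finitely many bounded open intervals with disjoint closures, and a sign for each, there is exactly one wave with these heads and signs. It has one simple zero between consecutive heads of opposite signs, and no other zeros. It lies in $X$, decays exponentially with $u'/u$ bounded at infinity, and satisfies
\begin{equation}\label{asym}
|\rho|\ge c\min(1,d)\ \text{ on }\R,\qquad (u')^2+|n_u|\le C\log(1/d)\ \text{ near }S .
\end{equation}
\end{lemma}

\begin{proof}
On each component of $\R\setminus S$, the quantity $(u')^2-n_u$ is constant. The waves $\pm u_C$ supply the tails and heads of all lengths, so it remains to fill the gaps. Put $n(v)=-\log(1-v^2)$.

Between heads of opposite signs, take a monotone solution of $(u')^2=n(u)+A$ with $A>0$. Its length $2\int_0^1(n(v)+A)^{-1/2}dv$ takes every positive value. Between heads of equal sign, take the solution with $\min|u|=m\in(0,1)$. Its length $2\int_m^1(n(v)-n(m))^{-1/2}dv$ is continuous in $m$ and tends to $\infty$ as $m\to0$. By convexity it is at most $4\sqrt{(1-m)/n'(m)}$, which tends to $0$ as $m\to1$.

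Uniqueness on each component follows from the maximum principle, since $v/(1-v^2)$ has positive derivative. In the tails $(u')^2=n(u)\sim u^2$, which gives the decay. At $S$ we have $|u'|\to\infty$, so $|\rho|\ge d$ nearby. The first integral then gives (\ref{asym}).
\end{proof}

Let $H=H^1(\R;\R)$ and $H_S=\{\varphi\in H:\varphi=0\text{ on }S\}$. By (\ref{asym}) and Hardy's inequality,
\begin{equation}\label{hardy}
\|\varphi/\rho\|_{L^2}\le C\|\varphi\|,\qquad\varphi\in H_S .
\end{equation}
We need the quadratic form of $-\partial_x^2+1/\rho$ on all of $H$, although $1/\rho$ is not locally integrable. Fix a real $\xi\in C_c^\infty(\{|u|>1/2\})$ equal to $1$ near $S$. For $F\in H\cap L^1$ and $\varphi_1,\varphi_2\in H$ define
\[
\mathcal V(F)=\int\Big[\frac{(1-\xi)F}{\rho}-u'\Big(\frac{\xi F}{u}\Big)'\Big]dx,\qquad
V(\varphi_1,\varphi_2)=\int\varphi_1'\varphi_2'\,dx+\mathcal V(\varphi_1\varphi_2).
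\]
Write $V(\varphi)=V(\varphi,\varphi)$. For complex $\psi=a+ib$, put $V(\psi)=V(a)+V(b)=E(\psi)+\mathcal V(|\psi|^2)$.

Integration by parts with $u''=u/\rho$ gives
\begin{equation}\label{calV}
\mathcal V(F)=\int\frac F\rho\,dx\quad(F\in H_S\cap L^1),\qquad \mathcal V(u\varphi)=-\int u'\varphi'dx\quad(\varphi\in H).
\end{equation}
In the first formula, the boundary terms at $S$ vanish by (\ref{asym}) and $F=\cO(d^{1/2})$.

\begin{lemma}\label{lem-V}
The form $V$ is bounded on $H$ and has the following properties.
\begin{itemize}
\item[(i)] Its kernel is $\R u$, and $V(\varphi,\chi u)=\int\chi'(u\varphi'-u'\varphi)\,dx$ for $\chi\in C_c^\infty(\R)$.
\item[(ii)] Let $W\subset H$ be a closed subspace and $P\ge0$ a bounded quadratic form. If $V(\varphi)>0$ for all nonzero $\varphi\in W$ with $P(\varphi)=0$, then $V+AP\ge c\|\cdot\|^2$ on $W$ for some $A>0$.
\item[(iii)] $V\ge c\|\cdot\|^2$ on $H_S$.
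\item[(iv)] If $u>0$ and $x_1\in S$, then for all complex $\psi\in H^1$,
\[
V(\psi)=\int\Big|\psi'-\frac{u'}u\psi\Big|^2dx\ \ge\ c\|\psi-\psi(x_1)u\|^2 .
\]
\end{itemize}
\end{lemma}

\begin{proof}
We have
\[
V(\varphi)-\|\varphi\|^2=\int\Big(\frac{1-\xi}\rho-1\Big)\varphi^2-\int u'\Big(\frac\xi u\Big)'\varphi^2-2\int\frac{\xi u'}u\varphi\varphi' .
\]
The first coefficient is bounded and vanishes at infinity. The other two have compact support and lie in $L^1$ and $L^2$, respectively. Hence $V-\|\cdot\|^2$ is bounded and sequentially weakly continuous.

(i) The formula and $V(u,\cdot)=0$ follow from (\ref{calV}). If $V(\varphi,\cdot)=0$, then $u\varphi'-u'\varphi$ is constant and integrable, hence zero. So $\varphi/u$ is constant between zeros of $u$. The constants agree, because the zeros are simple and $\varphi$ is smooth off $S$.

(ii) Otherwise there are $\varphi_k\in W$ with $\|\varphi_k\|=1$ and $V(\varphi_k)+kP(\varphi_k)\le1/k$. Any weak limit $\varphi$ has $P(\varphi)=0$ and $V(\varphi)\le0$, so $\varphi=0$. Weak continuity then gives $V(\varphi_k)\to1$, a contradiction.

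(iii) If $\varphi$ has compact support on which $u\neq0$, then (\ref{calV}) gives
\begin{equation}\label{gs}
V(\varphi)=\int\big[(\varphi')^2-u'(\varphi^2/u)'\big]=\int u^2\big((\varphi/u)'\big)^2 .
\end{equation}
On $H_S$ the form splits over the components of $\R\setminus S$. It is positive definite on each head by (\ref{gs}), and on the other components because $\rho>0$ there. Apply (ii) with $P=0$.

(iv) Formula (\ref{gs}) extends to $H$ by density, since $u'/u\in L^2+L^\infty$. Apply (ii) with $P=0$ and $W=\{\varphi(x_1)=0\}$, and use $V(\psi)=V(\psi-\psi(x_1)u)$.
\end{proof}

Put $g(\tau)=\tau-1-\log\tau\ge0$. Wherever $\rho_\psi\rho>0$,
\begin{equation}\label{breg}
n_\psi-n_u=\frac{|\psi|^2-u^2}{\rho}+g\Big(\frac{\rho_\psi}\rho\Big).
\end{equation}

\begin{lemma}\label{lem-id}
If $\psi\in X$ and $\Omega(\psi)=\Omega(u)$ up to a null set, then $|\psi|=1$ on $S$ and
\begin{equation}\label{identity}
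\Lambda(\psi)-\Lambda(u)=V(\psi)+\int g(\rho_\psi/\rho)\,dx .
\end{equation}
\end{lemma}

\begin{proof}
We have $\rho_\psi\rho>0$ a.e., and $\rho$ changes sign at each point of $S$. By continuity, $|\psi|^2-u^2\in H_S$. Integrate (\ref{breg}), then use (\ref{calV}) and $V(u)=0$.
\end{proof}

The next lemma allows the heads of $\psi$ and $u$ to differ arbitrarily inside $S_h=\{d<h\}$.

\begin{lemma}\label{lem-shift}
Let $u>0$ be a wave. For all small $h>0$ and all $\psi\in X$ with $\Lambda(\psi)\le\Lambda(u)+1$ and $\rho_\psi\rho\ge0$ outside $S_h$,
\[
\Lambda(\psi)-\Lambda(u)\ge c\dist(\psi,u)^2-Ch\log(1/h).
\]
\end{lemma}

\begin{proof}
We begin with an a priori bound. If $|\Omega(\psi)|\le\ell$, then $|\psi|\le m:=1+\sqrt{\ell E(\psi)}$. Moreover $n_\psi\ge-2\log m$ on the head and $n_\psi\ge|\psi|^2$ elsewhere. Therefore
\begin{equation}\label{apriori}
\Lambda(\psi)\ge c_\ell\|\psi\|^2-C_\ell\qquad\text{if }|\Omega(\psi)|\le\ell .
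\end{equation}
In the present case this gives $\|\psi\|\le C$.

Put $\eta=h\log(1/h)$ and $e=\|\psi'\|_{L^2(S_h)}$. The sign condition forces $|\psi|=1$ somewhere in each component of $\overline{S_h}$. Hence $\big||\psi|-1\big|\le\sqrt{2h}\,e$ on $\overline{S_h}$, and $n_\psi\ge0$ there for small $h$. By (\ref{asym}),
\[
\|u'\|_{L^2(S_h)}^2\le C\eta,\qquad \Lambda_{S_h}(\psi)-\Lambda_{S_h}(u)\ge e^2-C\eta .
\]
Outside $S_h$ we use (\ref{breg}), $g\ge0$, and the identity
\[
|\psi'|^2-(u')^2+\frac{|\psi|^2-u^2}{\rho}=\Big|\psi'-\frac{u'}u\psi\Big|^2+\Big(\frac{u'}u\big(|\psi|^2-u^2\big)\Big)' .
\]
On $\partial S_h$ we have $|u'|\le C\sqrt{\log(1/h)}$ and $\big||\psi|^2-u^2\big|\le C\sqrt h\,(e+\sqrt\eta)$. So the boundary terms are at most $C(\sqrt\eta\,e+\eta)\le e^2/2+C\eta$ in modulus. Also $\int_{S_h}|\psi'-u'\psi/u|^2\le2e^2+C\eta$. Adding these estimates gives
\[
\Lambda(\psi)-\Lambda(u)\ge\tfrac14V(\psi)-C\eta .
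\]
The claim follows from Lemma \ref{lem-V}(iv) and $\big||\psi(x_1)|-1\big|^2\le Ch$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-var}]
Let $u=u_{1,L}$ and $\delta=\Lambda(\psi)-\Lambda(u)$. We show that a small $\delta$ forces the head of $\psi$ to be almost an interval.

Let $\ell\kappa(\ell)$ be the action on the head of a positive wave with one head of length $\ell$. By Lemmas \ref{lem-V}(iv) and \ref{lem-id}, such a wave minimizes $\Lambda$ among functions with the same head. Replacing its head by $|\psi|$ shows that $\Lambda_I(\psi)\ge|I|\,\kappa(|I|)$ for each component $I$ of $\Omega(\psi)$. Let $x_\pm$ be the outermost points where $|\psi|=1$. Replacing a tail shows likewise that the action of $\psi$ outside $[x_-,x_+]$ is at least that of the two tails of $u$. Finally, stretching a head lowers its mean energy density and keeps its mean mass density. Hence $\kappa$ is strictly decreasing.

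Let $I_k$ be the components of $\Omega(\psi)$, with lengths $\ell_k$ and with $I_1$ a longest one. Put $G=[x_-,x_+]\setminus\Omega(\psi)$. Since $\sum\ell_k=2L$,
\begin{equation}\label{split}
\delta\ge\Lambda_G(\psi)+\sum_k\big[\Lambda_{I_k}(\psi)-\ell_k\kappa(2L)\big].
\end{equation}
Every term is nonnegative, so $\delta\ge0$. By (\ref{apriori}), $\|\psi\|^2\le C(1+\delta)$. This proves (\ref{main-ineq}) for $\delta\ge\delta_0$, with any fixed $\delta_0>0$. We may thus assume that $\delta$ is small.

For $k\ge2$ we have $\ell_k\le L$, so the $k$th bracket in (\ref{split}) is at least $\ell_k(\kappa(L)-\kappa(2L))$. Hence $\sum_{k\ge2}\ell_k\le C\delta$. Put $J=[x_-,x_+]\setminus I_1$ and $\sigma=|J|$. Then (\ref{split}) gives $\Lambda_J(\psi)\le C\delta$. Since $n_\psi\ge-C$ on the heads and $n_\psi\ge0$ elsewhere, $\int_J(n_\psi)_+\le C\delta$.

The set $J$ contains an interval of length $\sigma/2$ adjacent to an endpoint of $I_1$. At distance $y$ from that endpoint, $|\rho_\psi|\le C\sqrt y$. Therefore
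\[
\int_0^{\sigma/2}\big(\tfrac12\log(1/y)-C\big)_+dy\le C\delta .
\]
For small $\delta$, it follows that $\sigma$ is small and $\sigma\log(1/\sigma)\le C\delta$.

Translate $\psi$ so that $I_1$ is centered at $0$. As $2L-\sigma\le\ell_1\le2L$, we have $\rho_\psi\rho\ge0$ outside $S_\sigma$. Lemma \ref{lem-shift} with $h=\sigma$, or with $h\to0$ if $\sigma=0$, gives $\dist(\psi,u)^2\le C\delta$.
\end{proof}

\section{Time evolution of perturbations}

\subsection{The edge of a head cannot move}

The idea is as follows. A singular point moving with speed $s'$ carries a mass current $j\approx s'n/2$. The phase next to it then grows at a rate of at least about $(s')^2n/2$. This is impossible, because $n$ is unbounded and the phase is bounded.

\begin{proof}[Proof of Theorem \ref{thm-frozen}(a)]
Put $y=x-s(t)$. In this proof $\rho,n,j$ refer to $\psi$. The function $\psi$ is jointly continuous, and $\|\psi(t)\|$ and $\|n(t)\|_{L^1(0<y<y_0)}$ are bounded. In the strip $0\le y\le y_0$ write $\psi=re^{i\theta}$ with $\theta$ continuous. Then $0\le r-1\le C\sqrt y$.

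Since $\psi\in L^\infty_tH^1$ and $\psi_t\in L^\infty_tH^{-1}$, the chain rule holds for smooth functions of $\psi$, as one sees by mollifying in time. It gives, as distributions in the open strip,
\begin{equation}\label{hydro}
n_t+2j_x=0,\qquad\theta_t=-(v^2)_{xx}+(1+r^{-2})r_x^2+|\rho|\theta_x^2,
\end{equation}
where $v=\big(\frac12(r^2-1)-\log r\big)^{1/2}$. As a function of $r\geq1$, $v$ is smooth, with $v(1)=0$ and $v'(1)=1$. Hence, for some $A>0$,
\[
(1+r^{-2})r_x^2\ge2(1-A\sqrt y)v_x^2 .
\]

Fix $y_1\le\min(y_0,1)/3$ with $4A\sqrt{3y_1}\le1/4$. For $0<\delta<y_1$ and $0\le y\le2y_1$ put
\[
k_0=\frac1{y+\delta},\qquad e=4A\sqrt{y+\delta}\le\frac14,\qquad W=\Big(e-\frac12\Big)k_0^2,\qquad\lambda=\log\frac1\delta .
\]
Then $W'=(1-3e/2)k_0^3$, and
\begin{multline}\label{pointwise}
k_0(1-A\sqrt y)v_x^2+k_0'vv_x+(Wv^2)_x\\
\ge k_0\big[(1-\tfrac e4)v_x^2-2(1-e)k_0vv_x+(1-\tfrac{3e}2)k_0^2v^2\big]\ge0,
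\end{multline}
because $(1-e/4)(1-3e/2)\ge(1-e)^2$.

Let $k=\zeta k_0$, where $0\le\zeta\le1$ is smooth, equals $1$ on $[0,y_1]$, and vanishes for $y\ge2y_1$. Put $\Theta(t)=\int_{y>0}k\theta\,dx$. By (\ref{hydro}),
\[
\Theta'=\int_{y>0}\big[2k'vv_x+k(1+r^{-2})r_x^2+k|\rho|\theta_x^2+s'k\theta_x\big]dx .
\]
There is no contribution from $y=0$: a cutoff at scale $\eta$ adds a term $\cO_\delta(\int_0^\eta v_x^2\,dy)$, which tends to $0$ in $L^1(0,T)$. Multiplying (\ref{pointwise}) by $\zeta$ and integrating shows that the first two terms contribute at least $-C$, uniformly in $\delta$. Since $\theta_x=j+\rho\theta_x$, we also have $|\rho|\theta_x^2+s'\theta_x\ge s'j-|\rho|(s')^2/4$. As $\int k|\rho|\le C$, we obtain
\begin{equation}\label{Theta}
\Theta'\ge s'\int kj\,dx-C .
\end{equation}

Let $m(y)$ be $\int_0^yk$ times a fixed cutoff that equals $1$ on $[0,2y_1]$ and vanishes near $3y_1$ and beyond. Put $\Xi(t)=\int_{y>0}mn\,dx$. Since $m(0)=0$, a cutoff at scale $\eta$ now adds only $\cO_\delta(\int_0^\eta(|j|+|n|)\,dy)$. The first equation in (\ref{hydro}) therefore gives
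\[
\Xi'=\int m'(2j-s'n)\,dx=2\int kj\,dx-s'\int kn\,dx+\cO(\lambda).
\]
From $n\ge\frac12\log(1/y)-C$ we get $\int kn\ge\lambda^2/4-C\lambda$. Combining this with (\ref{Theta}) yields
\[
\Theta'-\tfrac12s'\,\Xi'\ge\tfrac18\lambda^2(s')^2-C\lambda .
\]
Both $\Theta$ and $\Xi$ are $\cO(\lambda)$. Since $s''\in L^1$, integration by parts shows that the time integral of the left side is $\cO(\lambda)$. Thus $\int_0^T(s')^2dt\le C/\lambda$, and $\delta\to0$ gives $s'=0$. The case of a head on the left follows by reflection.
\end{proof}

\subsection{Global solutions}

We use the Salerno lattice \cite{Sal}, whose relation to intensity-dependent dispersion is noted in \cite{NPW}. It preserves the head exactly.

\begin{proof}[Proof of Theorem \ref{thm-frozen}(b)]
Let $x_k=h(k+\alpha)$, and consider the step function equal to $n_{\psi_0}(x_k)$ on $[x_k,x_{k+1})$. Its $L^1$ distance to $n_{\psi_0}$, averaged over $\alpha\in[0,1)$, equals $\int_0^1\|n_{\psi_0}(\cdot-h\tau)-n_{\psi_0}\|_{L^1}d\tau$. We can thus choose $\alpha=\alpha(h)$ so that this distance is finite and tends to $0$. In particular $|\psi_0(x_k)|\ne1$ for all $k$.

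Write $Df_k=(f_{k+1}-f_k)/h$, $\rho_k=1-|\psi_k|^2$ and $n_k=-\log|\rho_k|$. Solve the locally Lipschitz equation
\[
\dot\psi_k=i\rho_k\,(D\psi_k-D\psi_{k-1})/h,\qquad\psi_k(0)=\psi_0(x_k),
\]
in $\ell^2$. With $j_k=\operatorname{Im}(\bar\psi_kD\psi_k)$, we find $\dot\rho_k=2\rho_k(j_k-j_{k-1})/h$. Hence each $\rho_k$ keeps its sign, and
\begin{equation}\label{latmass}
\dot n_k=-2(j_k-j_{k-1})/h .
\end{equation}
Summation shows that $Q_h=h\sum n_k$ and $E_h=h\sum|D\psi_k|^2$ are conserved. Moreover $Q_h\to Q(\psi_0)$ and $E_h\le E(\psi_0)$.

The sites with $|\psi_k|>1$ stay in a fixed interval $[-R,R]$. The argument for (\ref{apriori}) then bounds the piecewise linear interpolants $\psi^h$ in $H^1$, uniformly in $h$ and $t$. So the lattice solutions are global. Let $\varphi_k=\varphi(x_k)$, and let a tilde denote the average of the values at $k$ and $k+1$. Summation by parts gives
\begin{equation}\label{latweak}
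\frac d{dt}\,h\sum\psi_k\varphi_k=-ih\sum\Big[\tilde\rho_kD\varphi_k-2\tilde\varphi_k\operatorname{Re}\big(\overline{\tilde\psi_k}D\psi_k\big)\Big]D\psi_k .
\end{equation}
The right side is uniformly bounded. By the Arzel\`a--Ascoli theorem, along a subsequence $\psi^h(t)\to\psi(t)$ for every $t$, weakly in $H^1$ and locally uniformly in $x$. The limit is weakly continuous, $\int\psi\varphi$ is Lipschitz in $t$, and $\psi(0)=\psi_0$.

Put $f_h=\psi^h_x-\psi_x$. For each $t$, we have $f_h\rightharpoonup0$ and $\limsup\|f_h\|_{L^2}^2\le D_E(t)$. In (\ref{latweak}), the terms without $f_h$ converge to $-i\int(\rho_\psi\varphi)_x\psi_x$, and those linear in $f_h$ tend to $0$. The modulus of the quadratic term has upper limit at most $2\|\varphi\psi\|_{L^\infty}D_E(t)$. Integrating over arbitrary time intervals gives (D1).

Let $\chi_k=\chi(x_k)$. By (\ref{latmass}),
\[
h\sum\chi_kn_k(t)\to\int\chi n_{\psi_0}+2\int_0^t\!\!\int\chi'j_\psi .
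\]
Since $n_k\ge-C\mathbf 1_{[-R,R]}(x_k)$, Fatou's lemma applies. With weight $1$, it gives $\psi(t)\in X$ and $D_Q\ge0$. With the weights $\|\chi\|_{L^\infty}\pm\chi$, it gives (D2). Finally, preservation of signs gives $\rho_{\psi(t)}\rho_{\psi_0}\ge0$. Both factors are nonzero a.e., so (D3) holds.
\end{proof}

\subsection{Stability and instability}

\begin{proof}[Proof of Theorem \ref{thm-stab}(a)]
We may take $u>0$. In both classes of solutions, $\Lambda(\psi(t))\le\Lambda(\psi_0)\le\Lambda(u)+C\varepsilon$. Also (D3) holds in both; for weak solutions, apply Theorem \ref{thm-frozen}(a) to each curve that borders a head.

Since $|\rho_{\psi_0}-\rho|\le C\varepsilon$, (\ref{asym}) gives $\rho_{\psi_0}\rho>0$ outside $S_h$ with $h=C\varepsilon$. By (D3), $\rho_{\psi(t)}\rho\ge0$ there for all $t$. Lemma \ref{lem-shift} now bounds both $\dist(\psi(t),u)^2$ and $|\Lambda(\psi(t))-\Lambda(u)|$ by $C\varepsilon\log(1/\varepsilon)$. Since $Q=\Lambda-E$, this proves (\ref{stab}).
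\end{proof}

From now on $u$ changes sign. For semilinear NLS equations, nodes are a known source of linear instability \cite{Gr,Jo}. We obtain nonlinear instability directly, by a Chetaev function.

Let $\mathcal D=C_c^\infty(\R\setminus S;\R)$, which is dense in $H_S$. Fix $z_0\in\mathcal D$ with $\int uz_0=1$. Define
\[
K(\varphi_1,\varphi_2)=\int\Big[\varphi_1'\varphi_2'+\frac{1+u^2}{\rho^2}\varphi_1\varphi_2\Big]dx,\qquad B(y,\varphi)=\int\frac{y\varphi}\rho\,dx .
\]
By (\ref{hardy}), $K$ is an equivalent inner product on $H_S$, and $B$ is bounded on $H\times H_S$. Define $\mathcal T:H\to H_S$ by $K(\mathcal Ty,\cdot)=B(y,\cdot)$. This operator is bounded and injective. Hence
\[
M(y,\tilde y):=K(\mathcal Ty,\mathcal T\tilde y)=B(y,\mathcal T\tilde y)
\]
is a bounded symmetric form with $M(y,y)>0$ for $y\neq0$.

\begin{lemma}\label{lem-spec}
There are $N\ge1$, numbers $\lambda_i>0$ and nonzero $y_i\in H$, $1\le i\le N$, such that $V(y_i,\cdot)=-\lambda_i^2M(y_i,\cdot)$ and
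\begin{equation}\label{coer}
V(b)+C\sum_iM(b,y_i)^2\ge c\|b\|^2\qquad\text{if }b\in H,\ \int bz_0=0 .
\end{equation}
\end{lemma}

\begin{proof}
By Lemma \ref{lem-V}(ii), $V+AM$ is an equivalent inner product on $H$ for some $A>0$. In it, $V$ is represented by a bounded self-adjoint operator. Since $V\ge0$ on $H_S$, which has finite codimension, the negative spectral subspace has a finite basis of eigenvectors $y_i$. If their eigenvalues are $-\sigma_i$, the stated identity holds with $\lambda_i^2=A\sigma_i/(1+\sigma_i)<A$.

The orthogonal complement of this subspace is $\{b:M(b,y_i)=0\text{ for all }i\}$. There $V\ge0$, with equality only on the kernel $\R u$. Lemma \ref{lem-V}(ii) gives (\ref{coer}).

Finally, let $u(x_0)=0$ and $\varphi=u\mathbf 1_{x>x_0}$. Then $V(\varphi)=V(\varphi,u)=0$, but $\varphi$ is not in the kernel. So $V$ takes negative values, and $N\ge1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-stab}(b)]
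\emph{Step 1: the data.} Functions $y=\chi u+\varphi$ with real $\chi\in C_c^\infty(\R)$ and $\varphi\in\mathcal D$ are dense in $H$. Choose one with $V(y)<0$, and put $\psi_0=e^{i\varepsilon\chi}(u+i\varepsilon\varphi)$. Then $\psi_0=u+i\varepsilon y+\cO(\varepsilon^2)$ in $H^1$, and $|\psi_0|^2=u^2+\varepsilon^2\varphi^2$. For small $\varepsilon$, the head is unchanged and $Q(\psi_0)-Q(u)=\cO(\varepsilon^2)$. By (\ref{identity}), $\beta=-\varepsilon^2V(y)+\cO(\varepsilon^3)>0$.

\emph{Step 2: the negative directions control the perturbation.} Let $\psi$ be any solution as in the theorem. Suppose that $\dist(\psi(t),u)\le\nu$ on $[0,T]$, with $\nu$ small. Let $\gamma(t)$ be a Lipschitz branch of $\arg\int\psi z_0$, and write
\[
\psi=e^{i\gamma}(u+w),\qquad w=a+ib .
\]
Then $\int bz_0=0$ and $\|w\|\le C\nu$. By (D3) and Lemma \ref{lem-id}, $2ua=-|w|^2$ on $S$. So the orthogonal projection $a_0$ of $a$ onto $H_S$ satisfies $\|a-a_0\|\le C\|w\|^2$. Identity (\ref{identity}) reads
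\begin{equation}\label{budget}
\beta+D_E+D_Q+\int g(\rho_\psi/\rho)=-V(a)-V(b)\le C\|w\|^2 .
\end{equation}
Put $\hat q_i=M(b,y_i)$ and $\hat p_i=B(y_i,a_0)$. Since $V(a)+V(b)\le0$, Lemma \ref{lem-V}(iii) and (\ref{coer}) give, for small $\nu$,
\begin{equation}\label{cone}
\|w\|^2\le C\sum_i\hat q_i^{\,2}.
\end{equation}

\emph{Step 3: equations for the moments.} Let $\varphi\in\mathcal D$. Insert $\rho_\psi=\rho-2ua-|w|^2$ in (D1), use $\rho u''=u$, and bound $D_E$ by (\ref{budget}). This gives
\[
\frac d{dt}\int w\varphi=i(1-\gamma')\int(u+w)\varphi-iK(a_0,\rho\varphi)+V(b,\rho\varphi)+\cO_\varphi(\|w\|^2).
\]
The imaginary part with $\varphi=z_0$ shows that $1-\gamma'=\cO(\|w\|)$. Hence
\begin{align}
\frac d{dt}\int a\varphi&=V(b,\rho\varphi)+\cO_\varphi(\|w\|^2),\label{adot}\\
\frac d{dt}\int b\varphi&=-K(a_0,\rho\varphi)+\cO_\varphi(\|w\|^2)\qquad\text{if }\int u\varphi=0.\label{bdot}
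\end{align}

Let $\eta>0$. Choose $z_i,\varphi_i\in\mathcal D$ and real $\chi_i\in C_c^\infty(\R)$ with
\[
\|\rho z_i-\mathcal Ty_i\|\le\eta,\qquad\int uz_i=0,\qquad\|\chi_iu+\rho\varphi_i-y_i\|\le\eta .
\]
The middle condition is arranged by subtracting a small multiple of $z_0$. This is possible because $B(u,\mathcal Ty_i)=M(u,y_i)=-\lambda_i^{-2}V(u,y_i)=0$. Define the Lipschitz functions
\[
q_i=\int bz_i,\qquad p_i=\int a\varphi_i+\frac12\int\chi_i(n_{\psi_0}-n_u)+\int_0^t\!\!\int\chi_i'j_\psi .
\]
Let $\simeq$ denote equality up to an error $(C\eta+C_\eta\nu)\|w\|$, with $C$ independent of $\eta$. We claim that
\begin{equation}\label{reduced}
q_i\simeq\hat q_i,\qquad q_i'\simeq-\hat p_i,\qquad p_i\simeq\hat p_i,\qquad p_i'\simeq-\lambda_i^2\hat q_i .
\end{equation}

The first relation holds because $q_i=B(b,\rho z_i)$. The second follows from (\ref{bdot}) and $K(a_0,\mathcal Ty_i)=\hat p_i$.

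For the third, write $|\psi|^2-u^2=2ua_0+F$, where $F\in H_S$ and $\|F\|\le C\|w\|^2$. Then (D2), (\ref{breg}), (\ref{budget}) and (\ref{hardy}) give
\[
p_i\simeq\int a\varphi_i+\frac12\int\chi_i\frac{|\psi|^2-u^2}\rho\simeq B(\chi_iu+\rho\varphi_i,a_0)\simeq\hat p_i .
\]

For the fourth, note that $j_\psi=ub'-u'b+\operatorname{Im}(\bar ww')$. Lemma \ref{lem-V}(i) and (\ref{adot}) then give $p_i'\simeq V(b,\chi_iu+\rho\varphi_i)\simeq V(b,y_i)=-\lambda_i^2\hat q_i$.

\emph{Step 4: escape.} Put $Z=-\sum p_iq_i$. Fix $\eta$ small and then $\nu$ small. By (\ref{reduced}) and (\ref{cone}), $|Z|\le C\|w\|^2\le1$ and, for a.e.\ $t$,
\[
Z'\ge\sum_i\big(\lambda_i^2\hat q_i^{\,2}+\hat p_i^{\,2}\big)-(C\eta+C_\eta\nu)\|w\|^2\ge c\|w\|^2 .
\]
With (\ref{budget}), this gives $Z'\ge c(\beta+|Z|)$. Therefore
\[
cT\le\int_{-1}^1\frac{dZ}{\beta+|Z|}=2\log(1+1/\beta),
\]
which proves the bound on the escape time.
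\end{proof}

\section{Conclusions}

Up to symmetries, the bell-shaped waves are the only minimizers of mass at fixed energy and fixed measure of the head, and the excess action controls the squared $H^1$ distance to them. The dynamics keeps the head in place, so stability needs no restriction on the head of the perturbed data. Among dissipative solutions, a wave with finitely many heads is stable exactly when it has no zero.

We have not shown that dissipative solutions are unique or that they conserve energy. In particular they are not known to be weak solutions, and well-posedness in $X$ remains open. It is also open whether the head of a weak solution can change when its edge is not a regular curve. Periodic waves, and waves with cusps at which $|u|$ touches $1$ without crossing it, are not treated here.

\begin{thebibliography}{99}

\bibitem{BT} D. Basari\'c and T. Tang, \emph{On well-posedness of quantum fluid systems in the class of dissipative solutions}, arXiv:2203.11833.

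\bibitem{ELS} T. Eiter, R. Lasarzik and M. \'Sliwi\'nski, \emph{Existence and selection of solutions in the energy-variational framework with applications in fluid dynamics}, arXiv:2601.20455.

\bibitem{GLT} J. Giesselmann, C. Lattanzio and A.E. Tzavaras, \emph{Relative energy for the Korteweg theory and related Hamiltonian flows in gas dynamics}, arXiv:1510.00801.

\bibitem{Gr} M. Grillakis, \emph{Linearized instability for nonlinear Schr\"odinger and Klein--Gordon equations}, Comm. Pure Appl. Math. 41 (1988), 747--774.

\bibitem{Ia} F. Iandoli, \emph{Ill-posedness for sign-changing Schr\"odinger dispersion}, arXiv:2612.18076.

\bibitem{Jo} C.K.R.T. Jones, \emph{An instability mechanism for radially symmetric standing waves of a nonlinear Schr\"odinger equation}, J. Differential Equations 71 (1988), 34--62.

\bibitem{KPR} P.G. Kevrekidis, D.E. Pelinovsky and R.M. Ross, \emph{Stability of smooth solitary waves under intensity-dependent dispersion}, arXiv:2408.11192.

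\bibitem{OL} C.Y. Lin, J.H. Chang, G. Kurizki and R.K. Lee, \emph{Solitons supported by intensity-dependent dispersion}, Opt. Lett. 45 (2020), 1471--1474.

\bibitem{NPW} F. Natali, D.E. Pelinovsky and S. Wang, \emph{Stability of periodic waves in the model with intensity-dependent dispersion}, arXiv:2603.28514.

\bibitem{PP} D.E. Pelinovsky and M. Plum, \emph{Stability of black solitons in optical systems with intensity-dependent dispersion}, arXiv:2205.10177.

\bibitem{PRK} D.E. Pelinovsky, R.M. Ross and P.G. Kevrekidis, \emph{Solitary waves with intensity-dependent dispersion: variational characterization}, J. Phys. A 54 (2021), 445701. Numbering follows arXiv:2106.05413.

\bibitem{RKP} R.M. Ross, P.G. Kevrekidis and D.E. Pelinovsky, \emph{Localization in optical systems with an intensity-dependent dispersion}, arXiv:2103.11858.

\bibitem{Sal} M. Salerno, \emph{Quantum deformations of the discrete nonlinear Schr\"odinger equation}, Phys. Rev. A 46 (1992), 6856--6859.

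\end{thebibliography}

\end{document}
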